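\documentclass{amsart}

\usepackage{amssymb,mathtools}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\level}{level}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\thick}{thick}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HH}{\mathrm{H}}
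\newcommand{\kos}{/\!\!/}
\newcommand{\T}{\mathsf{T}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Db}[1]{\mathsf{D}^{\mathrm b}(\operatorname{mod}#1)}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}

\title{Level and height in triangulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{level, height, local cohomology, Koszul objects, new intersection theorem, commutative ring spectra, Rouquier dimension}
\subjclass[2020]{18G80 (primary), 13D22, 13D45, 55P43}

\begin{document}

\begin{abstract}
Kekkou, Letz and Stephan bound the level of a torsion object in an $R$-linear triangulated category from below by the length of a regular sequence. We prove a version that needs no regular sequence. For noetherian endomorphism rings it replaces depth by height, for all objects whose annihilator is small enough. This restriction cannot be dropped in general. It can be dropped for commutative ring spectra of characteristic $p$ whose thick subcategories are classified by support. As an application, the Rouquier dimension of an Ext-finite category is at least the Krull dimension of its support.
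\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The new intersection theorem says that a perfect complex with small support takes many steps to build from the ring. In the language of \cite{ABIM}, its level exceeds the height of its support; see \cite[Theorem~5.1]{ABIM} and the refinements in \cite{AIN,Kek}.

Kekkou, Letz and Stephan proved a statement of this kind in any triangulated category that is linear over a graded-commutative ring $R$. By \cite[Theorem~B]{KLS}, if $\bx=x_1,\dots,x_t$ is a regular sequence on $\End^*(C)$, then each non-zero object $M$ in the thick subcategory generated by the Koszul object $C\kos\bx$ satisfies $\level^C(M)\geq t+1$. This is a bound by depth, and the depth of a cohomology ring can be much smaller than its dimension. We examine how far depth can be replaced by height.

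The first result needs neither a regular sequence nor a finiteness assumption. We write $\ann(M)$ for the ideal of elements that act as zero on $M$. Throughout, $R$ is concentrated in even degrees; see Section~\ref{linear}.

\begin{introthm}\label{thmA}
Let $\T$ be an $R$-linear triangulated category and $C,M,N\in\T$. Let $\bx=x_1,\dots,x_r$ be elements of $R$ that are nilpotent on $M$, and let $\fa_i$ be the annihilator of the local cohomology module $\HH^i_{\bx}(\Hom^*(C,N))$. If $\level^C(M)\leq n$, then
\[
\fa_0^{n}\,\fa_1^{n-1}\cdots\fa_{n-1}\cdot\Hom^*(M,N)=0\,.
\]
\end{introthm}

This follows from Theorem~\ref{filtration}. When $N=C$ and $\bx$ is a regular sequence of length $n$, each ideal in the product is the unit ideal, and one recovers \cite[Theorem~B]{KLS}. In general, Theorem~\ref{thmA} is a triangulated analogue of a theorem of Roberts \cite{Rob} on annihilators of the homology of finite free complexes. As the ideals $\fa_i$ do not depend on $M$, it leads to a bound by height.

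\begin{introthm}\label{thmB}
Let $R$ be noetherian, $\T$ an $R$-linear triangulated category and $C\in\T$ an object with $\End^*(C)$ finitely generated over $R$. For each prime $\fp\supseteq\ann(C)$ there is an integer $e$ with the following property. If $M\in\T$ is such that $\fp$ is minimal over $\ann(M)$ and $\ann(M)\subseteq\fp^e+\ann(C)$, then
\[
\level^C(M)\geq\height(\fp/\ann(C))+1\,.
\]
\end{introthm}

This is proven in Section~\ref{height}. Objects $M$ as in the statement exist for every $e$. One would like to omit the condition involving $\fp^e$, but then the statement is false. In Example~\ref{counterexample} the ring $\End^*(C)$ is graded-commutative, it is a polynomial ring in arbitrarily many variables up to nilpotents, and an object supported at a closed point has level at most two. The condition can be omitted when the commutativity is coherent and the characteristic is positive.

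\begin{introthm}\label{thmC}
Let $A$ be an $\mathbb{E}_\infty$-algebra over $\Fp$ with $\pi_*A$ noetherian. Let $M$ be a perfect $A$-module and $\fp$ a prime minimal over $\ann(M)$. If $A\kos\fp\in\thick(M)$, then
\[
\level^A(M)\geq\height(\fp)+1\,.
\]
\end{introthm}

This bound is optimal, and it is proven in Section~\ref{spectra}. The assumption $A\kos\fp\in\thick(M)$ holds for all $M$ when thick subcategories are classified by support. It also holds at the irrelevant ideal of a cochain algebra, which gives the unconditional inequality in Corollary~\ref{cochains}. The bound by height in \cite[Theorem~5.1]{ABIM} concerns dg algebras with zero differential and uses big Cohen--Macaulay modules. We assume no formality, and use equivariant tensor powers as a substitute for the Frobenius functor. We do not know whether Theorem~\ref{thmC} holds in characteristic zero or in mixed characteristic, nor whether its assumption on $\thick(M)$ is automatic.

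Finally, we apply Theorem~\ref{thmA} to the Rouquier dimension $\dim\T$.

\begin{introthm}\label{thmD}
Let $R$ be noetherian, $\T$ an $R$-linear triangulated category and $C\in\T$. Assume that $\Hom^*(X,C)$ is finitely generated over $R$ for all $X\in\T$, or that $\Hom^*(C,X)$ is. Then
\[
\dim\T\geq\dim_R\End^*(C)\,.
\]
\end{introthm}

The known lower bounds in this setting are the depth of $\End^*(C)$, by Letz \cite{Let}, and its dimension minus one, by Bergh, Iyengar, Krause and Oppermann \cite{BIKO}. Mifune \cite{Mif} proved the case of the bounded derived category of a commutative noetherian ring, using big Cohen--Macaulay algebras. Our proof does not need them. It is given in Section~\ref{rouquier}, together with consequences for noetherian algebras, finite group schemes and complete intersections.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Koszul objects and level}

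\subsection{Linear triangulated categories}\label{linear}

A triangulated category $\T$ is \emph{$R$-linear} if it comes with a homomorphism from the graded-commutative ring $R$ to its graded center. Then
\[
\Hom^*(M,N)\coloneqq\bigoplus_{n\in\mathbb{Z}}\Hom_\T(M,\Sigma^nN)
\]
is a graded $R$-module and composition is bilinear. The ideal $\ann(M)$ is the annihilator of $\id_M$, or equivalently of $\End^*(M)$. An element is \emph{nilpotent on $M$} if some power of it lies in $\ann(M)$.

Only the even part of $R$ matters for our purposes. An element is nilpotent on $M$ if and only if its square is, and the squares of a regular sequence form a regular sequence. If $R$ is noetherian, then its even part is noetherian, has the same homogeneous spectrum, and $R$ is a finite module over it. So we assume that $R$ is concentrated in even degrees, and hence commutative.

Elements and ideals of $R$ are homogeneous, but localizations and completions are those of the underlying ungraded ring. Let $R$ be noetherian and $H$ a finitely generated graded module. For a homogeneous prime $\fp$, the dimension of $H_\fp$ can be computed with chains of homogeneous primes; see \cite[Theorem~1.5.8]{BH}. We write $\dim_RH$ for the supremum of these dimensions. The zero module has dimension $-1$.

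\subsection{Koszul objects}

The \emph{Koszul object} $M\kos x$ is the cone of $x\colon M\to\Sigma^{|x|}M$. For a sequence $\bx$, one defines $M\kos\bx$ by iteration. Each $x_i$ is nilpotent on $M\kos\bx$, and hence on every object of $\thick(M\kos\bx)$. Up to a shift, the canonical morphism $\Sigma^{-1}M\kos x\to M$ induces an injection
\begin{equation}\label{injection}
\Hom^*(M,N)/x\Hom^*(M,N)\hookrightarrow\Hom^*(M\kos x,N)\,.
\end{equation}

\subsection{Level}\label{level}

Let $\add(C)$ be the class of finite direct sums of shifts of $C$. One has $\level^C(M)\leq n$ if and only if $M$ is a retract of an object $Y_0$ for which there are exact triangles
\begin{equation}\label{layers}
Q_j\to Y_j\to\Sigma Y_{j+1}\to\Sigma Q_j\qquad(j\geq0)
\end{equation}
with $Q_j\in\add(C)$ and $Y_j=0$ for $j\geq n$; see \cite[Section~2.2]{BV} and \cite[Section~2]{ABIM}. Suppose that a homological or cohomological functor takes values in modules over a commutative ring, and that an ideal $\fb$ annihilates its values on the shifts of $C$. Then $\fb^n$ annihilates its value on $M$.

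\subsection{Local cohomology}

For $\bx=x_1,\dots,x_r$ and an $R$-module $H$, let $\HH^i_{\bx}(H)$ be the cohomology of $\check C(\bx)\otimes_RH$, where $\check C(\bx)=\bigotimes_i(R\to R_{x_i})$ is the \v{C}ech complex. It commutes with direct sums and flat base change. If $\bx$ is $H$-regular, then it vanishes for $i<r$. The next lemma is the argument of Roberts \cite{Rob}; see also \cite[Section~8.1]{BH}.

\begin{lemma}\label{roberts}
Let $X=(0\to X^0\to X^1\to\cdots)$ be a complex of $R$-modules such that $X_{x_i}$ is exact for each $i$. Then $\HH^j(X)$ has a filtration whose factors are subquotients of $\HH^i_{\bx}(X^{j-i})$, one for each $0\leq i\leq j$.
\end{lemma}
\begin{proof}
By assumption, $\check C(\bx)\otimes_RX\to X$ is a quasi-isomorphism. So the double complex yields a first quadrant spectral sequence $E_1^{a,i}=\HH^i_{\bx}(X^a)\Rightarrow\HH^{a+i}(X)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
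\section{Torsion objects of bounded level}

\subsection{Towers}

We use a variant of the Adams towers in \cite{Chr}. In general $M$ has no universal ghost morphism, since $\T$ need not have coproducts and $\Hom^*(C,M)$ need not be finitely generated. The two properties we need can nevertheless be arranged with finite sums.

\begin{lemma}\label{tower}
Let $x_1,\dots,x_r$ be nilpotent on $M$ and $\level^C(M)\leq n$. There are exact triangles
\[
M_{j+1}\xrightarrow{\iota_j}P_j\xrightarrow{\pi_j}M_j\xrightarrow{g_j}\Sigma M_{j+1}\qquad(j\geq0)
\]
with $M_0=M$ and $P_j\in\add(C)$ such that
\begin{enumerate}
\item the composition $M\to\Sigma M_1\to\dots\to\Sigma^nM_n$ is zero; and
\item each $g_j$ is annihilated by a power of each $x_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Replacing the $x_i$ by powers, we assume $x_i\in\ann(M)$. Choose triangles \eqref{layers} and a split epimorphism $\phi_0\colon Y_0\to M$. We construct the triangles inductively, together with morphisms $\phi_j\colon Y_j\to M_j$, so that $x_ig_j=0$ for all $i$.

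Suppose that $M_j$ and $\phi_j$ are given. If $j>0$, then $x_ig_{j-1}=0$. Hence $x_i\colon M_j\to\Sigma^{|x_i|}M_j$ factors as $s_i\iota_{j-1}$ for some $s_i\colon P_{j-1}\to\Sigma^{|x_i|}M_j$. If $j=0$, then $x_i$ is zero on $M_0$, and we take $P_{-1}=0$ and $s_i=0$. Set
\[
P_j\coloneqq Q_j\oplus\bigoplus_{i=1}^r\Sigma^{-|x_i|}P_{j-1}\,.
\]
Let $\pi_j$ have the components $Q_j\to Y_j\xrightarrow{\phi_j}M_j$ and $\Sigma^{-|x_i|}s_i$, and complete it to an exact triangle. As $g_j\pi_j=0$, one has $(\Sigma^{|x_i|}g_j)s_i=0$, and so $x_ig_j=0$. Also, $g_j\phi_j$ vanishes on $Q_j$. So it factors as $Y_j\to\Sigma Y_{j+1}\to\Sigma M_{j+1}$, and this defines $\phi_{j+1}$.

By construction, the composition of $\phi_0$ with $M\to\Sigma^nM_n$ factors through $\Sigma^nY_n=0$. As $\phi_0$ is a split epimorphism, (1) follows.
\end{proof}

\subsection{A filtration by local cohomology}

\begin{theorem}\label{filtration}
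Let $\T$ be an $R$-linear triangulated category and $C,M,N\in\T$. Let $\bx=x_1,\dots,x_r$ be nilpotent on $M$ and $\level^C(M)\leq n$. Then $\Hom^*(M,N)$ has a filtration with factors indexed by the pairs $0\leq i\leq j<n$, where the factor for $(i,j)$ is a subquotient of a finite direct sum of shifts of $\HH^i_{\bx}(\Hom^*(C,N))$.
\end{theorem}
\begin{proof}
Set $D\coloneqq\Hom^*(-,N)$ and take the triangles from Lemma~\ref{tower}. The morphisms $\iota_j\pi_{j+1}\colon P_{j+1}\to P_j$ make the modules $X^j\coloneqq D(P_j)$ into a complex. Each $X^j$ is a finite direct sum of shifts of $\Hom^*(C,N)$.

After inverting $x_i$, the maps $D(g_j)$ vanish. So the sequences
\[
0\to D(M_j)_{x_i}\to D(P_j)_{x_i}\to D(M_{j+1})_{x_i}\to0
\]
are exact. Since $D(M_0)_{x_i}=0$, splicing them shows that $X_{x_i}$ is exact. Thus Lemma~\ref{roberts} applies to $X$.

Let $F^j\subseteq D(M)$ be the image of the map induced by $M\to\Sigma^jM_j$. Then $F^0=D(M)$ and $F^n=0$. It remains to show that $F^j/F^{j+1}$ is a subquotient of $\HH^j(X)$.

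For $f\in D(M_j)$, the element $f\pi_j$ is a cocycle. This defines a map $D(M_j)\to\HH^j(X)$. If $f$ lies in its kernel, then $f\pi_j=u\iota_{j-1}\pi_j$ for some $u\in D(P_{j-1})$; for $j=0$ the right-hand side is read as zero. Hence $f-u\iota_{j-1}$ factors through $g_j$. Moreover $u\iota_{j-1}$ maps to zero in $D(M)$, because $\iota_{j-1}\circ\Sigma^{-1}g_{j-1}=0$. So the image of $f$ in $D(M)$ lies in $F^{j+1}$. Therefore the surjection $D(M_j)\to F^j/F^{j+1}$ factors through the image of $D(M_j)$ in $\HH^j(X)$.
\end{proof}

For each $i$ there are $n-i$ factors, so Theorem~\ref{thmA} follows.

\begin{remark}
If $M\in\thick(C)$ is non-zero, then $\Hom^*(M,C)\neq0$. So for any $\bx$ that is nilpotent on $M$ one obtains
\[
\level^C(M)\geq\inf\{i\mid\HH^i_{\bx}(\End^*(C))\neq0\}+1\,.
\]
For a regular sequence this gives \cite[Theorem~B]{KLS}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
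\section{Height}\label{height}

In this section $R$ is noetherian and $\fp$ is a prime. We write $S$ for the completion of $R_\fp$ at its maximal ideal. It is flat over $R$.

\subsection{Uniform annihilators}

\begin{proposition}\label{uniform}
Let $G,N\in\T$ with $\Hom^*(G,N)$ finitely generated, and let $n\geq0$. There is an ideal $\fb\subseteq S$ with $\dim S/\fb<n$ such that
\[
\fb\cdot(\Hom^*(M,N)\otimes_RS)=0
\]
whenever $\level^G(M)\leq n$ and $\fp$ is minimal over $\ann(M)$.
\end{proposition}
\begin{proof}
Set $H\coloneqq\Hom^*(G,N)\otimes_RS$ and $\fb_i\coloneqq\ann_S\HH^i_{\fp S}(H)$. As $S$ is complete and $H$ is finitely generated, local duality gives $\dim S/\fb_i\leq i$; see \cite[Theorem~8.1.1]{BH}. So $\fb\coloneqq\fb_0^n\fb_1^{n-1}\cdots\fb_{n-1}$ satisfies $\dim S/\fb<n$.

Given $M$, let $\bx$ generate $\ann(M)$. The radical of $(\bx)S$ is $\fp S$, and hence
\[
\HH^i_{\bx}(\Hom^*(G,N))\otimes_RS\cong\HH^i_{\fp S}(H)\,.
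\]
Now tensor the filtration from Theorem~\ref{filtration} with $S$.
\end{proof}

\subsection{Koszul objects with small annihilator}

As in \cite{BIKO,Let,Mif}, we choose the exponents in a Koszul object one after the other.

\begin{lemma}\label{deep}
Assume that $\End^*(C)$ is finitely generated and $\fp=(x_1,\dots,x_r)$ contains $\ann(C)$. For each $e\geq1$ there is a Koszul object $K=C\kos(x_1^{m_1},\dots,x_r^{m_r})$ such that the annihilator of the canonical morphism $\Sigma^{-r}K\to C$ is contained in $\fp^e+\ann(C)$.

In particular, $\ann(K)\subseteq\fp^e+\ann(C)$, and the radical of $\ann(K)$ is $\fp$.
\end{lemma}
\begin{proof}
Write $K_s\coloneqq C\kos(x_1^{m_1},\dots,x_s^{m_s})$. The module $H_s\coloneqq\Hom^*(K_s,C)$ is finitely generated. Let $\epsilon_s\in H_s$ be the canonical morphism, so that $\epsilon_0=\id_C$. We choose $m_s$ and positive integers $e_s$ inductively so that
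\begin{equation}\label{artinrees}
a\epsilon_s\in\fp^{e_s}H_s\quad\text{implies}\quad a\in\fp^e+\ann(C)\,.
\end{equation}
For $s=0$, apply the Artin--Rees lemma to $R\cdot\id_C\subseteq H_0$.

For $s>0$, set $m_s\coloneqq e_{s-1}$. By \eqref{injection}, the module $\bar H\coloneqq H_{s-1}/x_s^{m_s}H_{s-1}$ embeds in $H_s$, and $\epsilon_{s-1}$ maps to $\epsilon_s$. By the Artin--Rees lemma there is an $e_s$ with $\fp^{e_s}H_s\cap\bar H\subseteq\fp^{e_{s-1}}\bar H$. The preimage of $\fp^{e_{s-1}}\bar H$ in $H_{s-1}$ is $\fp^{e_{s-1}}H_{s-1}$. So \eqref{artinrees} holds for $s$. The case $s=r$ gives the claim.
\end{proof}

\subsection{Height as a lower bound}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Set $d\coloneqq\height(\fp/\ann(C))=\dim S/\ann(C)S$. Let $\fb$ be the ideal from Proposition~\ref{uniform} for $G=N=C$ and $n=d$. We may assume $d>0$. Then $\dim S/\fb^d<d$, so $\fb^d\not\subseteq\ann(C)S$. By Krull's intersection theorem there is an $e$ with
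\[
\fb^d\not\subseteq(\fp^e+\ann(C))S\,.
\]

Suppose that $\fp$ is minimal over $\ann(M)$ and $\level^C(M)\leq d$. The ideal $\fb$ annihilates the value of the functor $\Hom^*(M,-)\otimes_RS$ on $C$. By Section~\ref{level}, the ideal $\fb^d$ annihilates its value on $M$. By flatness $\fb^d\subseteq\ann(M)S$, and therefore $\ann(M)\not\subseteq\fp^e+\ann(C)$.
\end{proof}

\subsection{An object of small level}

The condition on $\ann(M)$ in Theorem~\ref{thmB} is needed even when $\End^*(C)$ is graded-commutative with irreducible spectrum. The example rests on a classical splitting from the proof of Serre's regularity criterion.

\begin{example}\label{counterexample}
Let $k$ be a field and $R=k[x_1,\dots,x_d]$, in degree zero, with $d\geq2$. Let $\T=\Db{R}$ and let $C$ be the ideal $\fm=(x_1,\dots,x_d)$. Then $\ann(C)=0$ and $\height(\fm)=d$.

The cone of $x_1$ on $C$ is $\fm/x_1\fm$. In this module the class of $x_1$ is annihilated by $\fm$, and it has non-zero image in $\fm/\fm^2$. So it generates a direct summand isomorphic to $k$. Hence
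\[
\level^C(k)\leq2\,.
\]

One has $\End^0(C)=R$, and the elements of positive degree form a nilpotent ideal. We check that they commute in the graded sense. Consider the exact triangle $\Sigma^{-1}k\xrightarrow{\delta}\fm\to R\to k$. For $i\geq1$, the map $\Ext^i_R(\fm,R)\to\Ext^i_R(\fm,k)$ identifies with $\Ext^{i+1}_R(k,R)\to\Ext^{i+1}_R(k,k)$, which is injective by the Koszul resolution of $k$. So any $f,g\in\End^*(C)$ of positive degree can be written as $f=\delta f'$ and $g=\delta g'$. The elements $f'\delta$ and $g'\delta$ lie in the exterior algebra $\End^*(\Sigma^{-1}k)$. Thus
\[
f'\delta g'\delta=(-1)^{|f||g|}g'\delta f'\delta\,.
\]
Precomposition with $\delta$ is injective on $\Ext^j_R(\fm,k)$ for $j\geq1$. So the last $\delta$ can be cancelled, and $fg=(-1)^{|f||g|}gf$.

Finally, $C\kos(x_1,\dots,x_d)\cong\fm\otimes^{\mathbf L}_Rk$ lies in $\thick(k)$. So Theorem~\ref{thmC} also fails for associative dg algebras with graded-commutative cohomology, such as the derived endomorphism algebra of $\fm$.
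\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Commutative ring spectra}\label{spectra}

Let $A$ be an $\mathbb{E}_\infty$-algebra over $\Fp$. The homotopy category $\Perf(A)=\thick(A)$ of perfect $A$-modules is tensor triangulated, and it is linear over the even part of $\pi_*A$. For a finitely generated ideal $\fa$, we write $A\kos\fa$ for the Koszul object on a generating set $\bx$.

If the elements of $\fa$ are nilpotent on a perfect module $Z$, then
\begin{equation}\label{generation}
Z\in\thick(A\kos\fa)\,.
\end{equation}
Indeed, for large $m$ the module $Z\otimes A\kos(x_1^m,\dots,x_r^m)$ is a sum of shifts of $Z$, and it lies in $\thick(A\kos\bx)$. In particular, $\thick(A\kos\fa)$ does not depend on $\bx$.

The proof of Theorem~\ref{thmC} follows the pattern of the Frobenius proof of the new intersection theorem; see \cite[Section~8.2]{BH}. We make $M$ deeper without increasing its level, until this contradicts Theorem~\ref{thmA}.

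\subsection{Equivariant tensor powers}\label{powers}

For a cyclic group of order $p$, the following construction underlies the Tate diagonal of Nikolaus and Scholze \cite[Section~III.1]{NS}. We use it for elementary abelian groups.

Assume that there is a unit $u\in\pi_2A$, and set
\[
R\coloneqq\pi_0A\qquad\text{and}\qquad H\coloneqq\pi_0A\oplus\pi_1A\,.
\]
Let $E$ be an elementary abelian group of order $q=p^\ell$, with $\ell\geq1$. Let $\U_0$ be the homotopy category of perfect $A$-modules with $E$-action, that is, of functors from $BE$ to the $\infty$-category of perfect $A$-modules. It is tensor triangulated. Its unit $\one$ has the graded endomorphism ring $\pi_*A^{BE}$, which is the completed tensor product of $\pi_*A$ and $\HH^*(BE;\Fp)$.

Choose a basis $w_1,\dots,w_\ell$ of $\HH^1(BE;\Fp)$, and set $t_i\coloneqq u\beta(w_i)\in\pi_0A^{BE}$, where $\beta$ is the Bockstein. The ring $\HH^*(BE;\Fp)$ is free over $\Fp[\beta(w_1),\dots,\beta(w_\ell)]$ on the square-free monomials $w_I$. Hence
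\begin{equation}\label{cohomologyBE}
\pi_nA^{BE}=\bigoplus_{I\subseteq\{1,\dots,\ell\}}(\pi_{n+|I|}A)[[\bt]]\cdot w_I\,.
\end{equation}
So $\U_0$ is linear over $R'\coloneqq R[[\bt]]$. Let $\theta\in\Fp[\bt]$ be the product of all non-zero linear forms in $\bt$. Define $\U$ to have the objects of $\U_0$ and the morphisms
\[
\Hom_\U(X,Y)\coloneqq\Hom_{\U_0}(X,Y)[\theta^{-1}]\,.
\]
By \cite[Theorem~3.6]{Bal}, this is a tensor triangulated Verdier quotient of $\U_0$.

For a perfect module $X$, let $\Phi(X)\coloneqq\bigotimes_{g\in E}X$, where the tensor product is over $A$ and $E$ permutes the factors. This defines a monoidal functor $\Phi\colon\Perf(A)\to\U_0\to\U$ with $\Phi(0)=0$.

\begin{lemma}\label{phi}
The following hold.
\begin{enumerate}
\item The $R'$-module $\End^*_\U(\one)$ is a direct sum of copies of $H[[\bt]][\theta^{-1}]$.
\item In $\U$, the cone of $\Phi(f)$ is isomorphic to $\Phi$ of the cone of $f$. Moreover,
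\[
\level_\U^{\Phi(X)}(\Phi(Y))\leq\level^X(Y)\qquad\text{for all }X,Y\in\Perf(A)\,.
\]
\item For $z\in R$, the endomorphism $\Phi(z^p)$ of $\one$ is given by an element $y\in R'$ with $y\equiv z^{pq}$ modulo $(\bt)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) follows from \eqref{cohomologyBE} and periodicity.

(2) On each proper subgroup of $E$, some non-zero class in $\HH^1(BE;\Fp)$ restricts to zero, and hence so does $\theta$. By the projection formula, $\theta$ annihilates every object induced from a proper subgroup. Such objects are therefore zero in $\U$.

Let $f\colon X\to Y$ have cone $Z$, and view $f$ as a two-step filtration of $Y$. The tensor power of this filtration is an $E$-equivariant filtration of $\Phi(Y)$ with layers
\[
\bigoplus_{J\subseteq E,\ |J|=j}Z^{\otimes J}\otimes X^{\otimes(E\setminus J)}\qquad(0\leq j\leq q)\,.
\]
The bottom layer is $\Phi(X)$, which maps to $\Phi(Y)$ by $\Phi(f)$, and the top layer is $\Phi(Z)$. For $0<j<q$, the stabilizer of each $J$ is a proper subgroup. So the other layers are sums of objects induced from proper subgroups, and vanish in $\U$. This proves the first claim.

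Taking $Y=0$, or $f$ a split monomorphism, shows that $\Phi$ preserves shifts and finite direct sums up to isomorphism. As any functor preserves retracts, the inequality follows.

(3) The element $\Phi(z)\in\pi_0A^{BE}$ restricts to $z^q$ on the trivial subgroup. Write it as $\sum_Ia_Iw_I$ using \eqref{cohomologyBE}. The ring $\pi_0A^{BE}$ is commutative of characteristic $p$, so
\[
y\coloneqq\Phi(z^p)=\Phi(z)^p=\sum_I(a_Iw_I)^p\,.
\]
For odd $p$, the terms with $I\neq\emptyset$ vanish. For $p=2$ they lie in $R'$, because $w_i^2=u^{-1}t_i$. Hence $y\in R'$. On $R'$, restriction to the trivial subgroup is reduction modulo $(\bt)$.
\end{proof}

\subsection{The intersection theorem}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Set $d\coloneqq\height(\fp)$. As $M\neq0$, we may assume $d\geq1$. We suppose that $\level^A(M)\leq d$ and derive a contradiction in four steps.

\begin{step}
We may assume that $\pi_2A$ contains a unit, that $R=\pi_0A$ is a complete noetherian local ring of dimension $d$ with maximal ideal $\fm$, that $H=\pi_0A\oplus\pi_1A$ is finite over $R$, that $\fm$ is nilpotent on $M$, and that $A\kos\fm\in\thick(M)$.
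\end{step}

The Tate construction $\Fp^{tS^1}$ is an $\mathbb{E}_\infty$-algebra over $\Fp$ with homotopy $\Fp[u^{\pm1}]$, where $|u|=2$. The groups $\pi_0$ and $\pi_1$ of $A\otimes_{\Fp}\Fp^{tS^1}$ are the even and the odd part of $\pi_*A$, with the grading forgotten. Localize this algebra at $\fp$, and then complete it at the maximal ideal. Both operations are Bousfield localizations, so they yield $\mathbb{E}_\infty$-algebras \cite[Chapter~VIII]{EKMM}. On homotopy groups they are the ordinary localization and completion, since these groups are finite modules over a noetherian ring; see \cite{GM}. Extension of scalars does not increase level, and it preserves the assumptions on $M$. This gives the reduction.

We now fix some data. Choose a coefficient field $k\subseteq R$ and a system of parameters $\bz=z_1,\dots,z_d$. Then $R$ and $H$ are finite over $Q\coloneqq k[[\bz]]$. As $H$ is generically free over $Q$, there is a non-zero $c\in Q$ such that multiplication by $c$ on $H$ factors through a finite free $Q$-module. Set
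\[
K\coloneqq A\kos(z_1^p,\dots,z_d^p)\,,\qquad L\coloneqq\level^M(K)\,,\qquad b\coloneqq\tbinom{d+1}{2}\,.
\]
The number $L$ is finite by \eqref{generation}.

Take $E$ of order $q=p^\ell$ and use the notation from Section~\ref{powers}. Note that $c$, $L$ and $b$ do not depend on $E$. Let $y_i\coloneqq\Phi(z_i^p)\in R'$. By Lemma~\ref{phi}(3), the sequence $\bt,\by$ is a system of parameters of $R'$. Since $\Phi$ is monoidal, each $y_i$ is nilpotent on $\Phi(M)$. By Lemma~\ref{phi}(2), the object $\Phi(K)$ is the tensor product of the cones of the $y_i$.

\begin{step}
The element $c^{Lb}$ annihilates $\Hom^*_\U(\Phi(K),\one)$.
\end{step}

The ring $R'$ is finite over the regular local ring $Q'\coloneqq Q[[\bt]]$ of dimension $d+\ell$, and $\dim R'/(\by)=\ell$. So the ideal $(\by)\cap Q'$ has height $d$. It therefore contains a $Q'$-regular sequence $\bff=f_1,\dots,f_d$. Multiplication by $c$ on $H[[\bt]]$ factors through a free $Q'$-module. With Lemma~\ref{phi}(1) we obtain
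\begin{equation}\label{ckills}
c\cdot\HH^i_{\bff}(\End^*_\U(\one))=0\qquad\text{for }i<d\,.
\end{equation}
The elements $\bff$ are nilpotent on $\Phi(M)$, and $\level_\U^\one(\Phi(M))\leq d$. By Theorem~\ref{thmA}, the element $c^b$ annihilates $\Hom^*_\U(\Phi(M),\one)$. The claim follows, as $\Phi(K)$ has level at most $L$ with respect to $\Phi(M)$.

\begin{step}
For $m\coloneqq(L+1)b$ one has $c^m\in(\by)R'[\theta^{-1}]$.
\end{step}

The tensor product of the cones of the $y_i$ has a filtration whose $j$th layer is a sum of $\binom dj$ copies of $\Sigma^j\one$. This gives a spectral sequence converging to $\Hom^*_\U(\Phi(K),\one)$. Its first page is the Koszul complex $X^0\to\dots\to X^d$ of $\by$ on $\End^*_\U(\one)$, and its $r$th differential raises the degree in $X$ by $r$.

The cohomology of $X$ is annihilated by $(\by)$, and hence by $\bff$. By Lemma~\ref{roberts} and \eqref{ckills}, the element $c^{j+1}$ annihilates $\HH^j(X)$ for $j<d$. The kernel of the surjection $\HH^d(X)\to E^d_\infty$ is filtered by the images of the higher differentials. These are subquotients of $\HH^j(X)$, one for each $j\leq d-2$. So $c^b$ annihilates the kernel. By Step~2, the element $c^{Lb}$ annihilates $E_\infty^d$. Thus $c^m$ annihilates
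\[
\HH^d(X)=\End^*_\U(\one)/(\by)\End^*_\U(\one)\,.
\]
By Lemma~\ref{phi}(1), this module has $R'[\theta^{-1}]/(\by)$ as a direct summand.

\begin{step}
For large $q$, Step~3 is impossible.
\end{step}

The ring $R'$ is finite over the power series ring $k[[\bt,\by]]$. Its rank is the multiplicity of the ideal $(\bt,\by)$ on $R'$; see \cite[Theorem~14.8]{Mat}. This ideal equals $(\bt,z_1^{pq},\dots,z_d^{pq})$. So the rank equals the rank of $R'$ over $k[[\bt,z_1^{pq},\dots,z_d^{pq}]]$, which is $(pq)^d\rank_QR$.

Set $W\coloneqq R'/(\by)$. This is a finite $k[[\bt]]$-module. Its rank is the dimension of the fiber of $R'$ at the prime $(\by)$ of $k[[\bt,\by]]$, which is at least the dimension of the generic fiber. Hence
\[
\rank_{k[[\bt]]}W\geq(pq)^d\,.
\]
On the other hand, $c^mW$ is $\theta$-power torsion by Step~3. Therefore
\[
\rank_{k[[\bt]]}W=\rank_{k[[\bt]]}W/c^mW\leq\dim_kR/(c^m,z_1^{pq},\dots,z_d^{pq})\,.
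\]
The ring $R/(c^m)$ does not depend on $q$, and its dimension is less than $d$. Since $(\bz)^{dpq}\subseteq(z_1^{pq},\dots,z_d^{pq})$, the right-hand side is $O(q^{d-1})$. This is a contradiction for large $q$.
\end{proof}

The bound is attained by Koszul objects, with no assumption on thick subcategories. For regular sequences the following equality is in \cite[Section~8]{KLS}.

\begin{corollary}
Let $A$ be an $\mathbb{E}_\infty$-algebra over $\Fp$ with $\pi_*A$ noetherian. If $\bx=x_1,\dots,x_d$ generates an ideal with a minimal prime of height $d$, then
\[
\level^A(A\kos\bx)=d+1\,.
\]
\end{corollary}
\begin{proof}
The tensor product of $d$ cones has a filtration with $d+1$ layers in $\add(A)$. Conversely, let $\fp$ be the given prime. By Nakayama's lemma, $\ann(A\kos\bx)$ and $(\bx)$ have the same radical. By \eqref{generation}, one has $A\kos\fp\in\thick(A\kos\bx)$. So Theorem~\ref{thmC} applies.
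\end{proof}

\subsection{Cochain algebras}

We now use the cohomological grading $\HH^nA=\pi_{-n}A$.

\begin{corollary}\label{cochains}
Let $k$ be a field of characteristic $p>0$ and $A$ an augmented $\mathbb{E}_\infty$-algebra over $k$. Assume that $\HH^*A$ is noetherian, $\HH^{<0}A=0$ and $\HH^0A=k$. Then every non-zero perfect $A$-module $M$ satisfies
\[
\level^A(M)\geq\dim\HH^*A-\dim\HH^*M+1\,,
\]
where $\dim$ denotes Krull dimension.
\end{corollary}
\begin{proof}
Let $\bx=x_1,\dots,x_s$ be a system of parameters for $\HH^*M$ of even degrees. The module $M'\coloneqq M\otimes A\kos\bx$ has non-zero, finite-dimensional cohomology. So the irrelevant ideal $\fm$ is minimal over $\ann(M')$. The tensor product of filtrations with $n$ and $s+1$ layers in $\add(A)$ has $n+s$ such layers. Thus $\level^A(M')\leq\level^A(M)+s$. By Theorem~\ref{thmC}, it is enough to show $A\kos\fm\in\thick(M')$.

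Let $X$ be a non-zero module with finite-dimensional cohomology, whose lowest degree is $n$. Let $\bar A$ be the augmentation ideal. The bar construction filters $k\otimes_AX$ with layers $(\Sigma\bar A)^{\otimes j}\otimes_kX$ for $j\geq0$, and these have cohomology in degrees $\geq n$. So $\HH^nX\to\HH^n(k\otimes_AX)$ is injective. The module $k\otimes_AX$ is a sum of shifts of $k$. Hence there is a morphism $X\to\Sigma^{-n}k$ that is non-zero on cohomology. By induction on the total dimension, $X\in\thick(k)$.

This shows $A\kos\fm\in\thick(k)$ and $k\otimes_AM'\neq0$. The latter module lies in the localizing subcategory generated by $M'$. So $k$ does too, and hence so does $A\kos\fm$. As $A\kos\fm$ and $M'$ are compact, $A\kos\fm\in\thick(M')$ by \cite[Lemma~2.2]{Nee}.
\end{proof}

\begin{example}
The corollary applies to the cochain algebra $C^*(X;k)$ of any connected space with noetherian cohomology. By \cite{FS}, it also applies to $A=\mathbf{R}\!\Hom_G(k,k)$ for a finite group scheme $G$ over $k$. In this case $\Perf(A)$ is equivalent to $\thick(k)\subseteq\Db{kG}$.

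Let $G$ be unipotent and $F$ a non-zero perfect complex over $kG$. Then $F\in\thick(k)$, and $\Ext^*_G(k,F)$ is finite-dimensional. Truncations and radical filtrations bound $\level^k(F)$ by the sum of the Loewy lengths $\ell\ell\,\HH_i(F)$. So
\[
\sum_i\ell\ell\,\HH_i(F)\geq\level^k(F)\geq\dim\HH^*(G,k)+1\,.
\]
For elementary abelian groups this is the inequality of Carlsson and Allday--Puppe that is recovered in \cite[Section~8]{KLS}.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Application: Rouquier dimension}\label{rouquier}

\subsection{Krull dimension as a lower bound}

The \emph{Rouquier dimension} $\dim\T$ is the infimum of the integers $n$ for which there is an object $G$ with $\level^G(X)\leq n+1$ for all $X\in\T$; see \cite{Rou}.

\begin{proof}[Proof of Theorem~\ref{thmD}]
Passing to the opposite category if necessary, we assume that $\Hom^*(X,C)$ is finitely generated for all $X$. Suppose that every object has $G$-level at most $n+1$, and let $\fp\supseteq\ann(C)$ be a prime. Let $S$ be the completion of $R_\fp$. Apply Proposition~\ref{uniform} with $N=C$ to obtain an ideal $\fb\subseteq S$ with $\dim S/\fb\leq n$.

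For $e\geq1$, let $K$ be the Koszul object from Lemma~\ref{deep}. Then $\fb$ annihilates $\Hom^*(K,C)\otimes_RS$, and in particular the canonical morphism. By flatness,
\[
\fb\subseteq(\fp^e+\ann(C))S\,.
\]
As $e$ is arbitrary, $\fb\subseteq\ann(C)S$. Therefore
\[
\dim\End^*(C)_\fp=\dim S/\ann(C)S\leq n\,.\qedhere
\]
\end{proof}

\begin{remark}
Equality holds for the bounded derived category of a polynomial ring. The bound in \cite{BIKO} is smaller by one, but it only requires finite generation in large degrees. Under that weaker assumption the loss is unavoidable. Indeed, the stable module category of $k[x]/(x^2)$ has dimension zero, while the non-negative part of $\End^*(k)$ has dimension one.
\end{remark}

\subsection{Examples}

\begin{corollary}
The following inequalities hold.
\begin{enumerate}
\item If $\Lambda$ is a module-finite algebra over a commutative noetherian ring $A$, then $\dim\Db{\Lambda}\geq\dim_A\Lambda$.
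\item If $G$ is a finite group scheme over a field $k$, then
\[
\dim\Db{kG}\geq\dim\HH^*(G,k)\,.
\]
\item If $B$ is the quotient of a regular local ring by a regular sequence, then
\[
\dim\Db{B}\geq\dim B/\fq+\codim B_\fq\qquad\text{for every prime }\fq\,.
\]
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), apply Theorem~\ref{thmD} with $R=A$ and $C=\Lambda$. For (2), take for $R$ the even part of $\HH^*(G,k)$ and $C=k$; finite generation holds by \cite{FS}.

For (3), let $R=B[\chi_1,\dots,\chi_c]$ be the ring of cohomological operators. It acts on $\Db{B}$, and all graded Hom-modules are finitely generated; see \cite[5.1]{AS} and \cite[Section~6]{KLS}. Take $C=B/\fq$. The localization of $\End^*(C)$ at $\fq$ is the Ext-algebra of the residue field of the complete intersection $B_\fq$. By the growth of its Betti numbers, this has Krull dimension $\codim B_\fq$. So the support of $\End^*(C)$ contains a chain of this length that ends in $\mathfrak{P}=\fq R+(\chi_1,\dots,\chi_c)$. The support is closed and $R/\mathfrak{P}=B/\fq$. Hence the chain can be extended by $\dim B/\fq$ further primes.
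\end{proof}

For $\Lambda=A$, part (1) is the theorem of \cite{Mif}. For finite groups, part (2) is the bound by the $p$-rank in \cite[Section~6]{KLS}. Part (3) contains both the bound by the codimension in \cite[Section~6]{KLS} and the bound by $\dim B$.

\end{document}
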